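\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the stability of the enhanced area law]
{A short proof of the stability of the\\ enhanced area law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Schulte proved that the ground-state entanglement entropy of a Fermi gas
in a bounded, compactly supported potential grows like $L^{d-1}\ln L$ with the linear
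size $L$ of the subsystem. We give a short proof of their theorem which uses neither a
limiting absorption principle nor any other resolvent estimate. Finite propagation speed
and a count of eigenvalues in a cube show that the potential changes the entropy by
$O(L^{d-1})$. This gives the upper and the lower bound at once, with the sharp constant
in every dimension $d\ge1$.
\end{abstract}

\maketitle

\section{Introduction and Result}

The ground state of the free Fermi gas in $\R^d$, with one-particle Hamiltonian
$H_0:=-\Delta$ and Fermi energy $E>0$, violates the area law for the entanglement
entropy by a logarithm. For the dilates $\Lambda_L:=L\cdot\Lambda$ of a set $\Lambda$
as in Assumption~\ref{ass}(i) below, there is a constant
$\Sigma_0\equiv\Sigma_0(\Lambda,E)\in{}]0,\infty[$ such that
\begin{equation}\label{eq:free}
  S_E(H_0,\Lambda_L)=\Sigma_0\,L^{d-1}\ln L+o\big(L^{d-1}\ln L\big)
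  \qquad\text{as } L\to\infty .
\end{equation}
Following predictions and bounds in \cite{Wolf,GK,Gioev}, this was proved by Leschke,
Sobolev and Spitzer \cite{LSS}.

M\"uller and Schulte \cite[Thm.~1.3]{MS20} deduced from \eqref{eq:free} that the order
of growth is the same for $H=-\Delta+V$ if $V$ is bounded and compactly supported. They
write the Fermi projections as contour integrals through the continuous spectrum. Agmon's
limiting absorption principle, the absence of positive eigenvalues and pointwise bounds on
the free Green function then give a Hilbert--Schmidt estimate. A second argument, with a
splitting of singular values and interpolation at an $L$-dependent exponent, converts
this estimate into an upper bound on the entropy. In \cite{MS23} they build on these
estimates to show that the coefficient $\Sigma_0$ is stable, too, if $d\ge2$. For $d=1$
their class of test functions just misses the von Neumann entropy. We know of no proof
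of the theorem that is independent of \cite{MS20}.

Here we give such a proof. We keep the starting point of \cite{MS20}, which is to compare
the off-diagonal blocks of the two Fermi projections, and continue with three observations.
\begin{enumerate}
\item If the Fermi function is smoothed on a scale of order $1/L$ in a suitable way, the two
  blocks become \emph{equal}, because a wave needs a time of order $L$ to travel from
  $\supp V$ to $\partial\Lambda_L$.
\item The smoothing costs $O(L^{d-1})$ in trace norm. This is the number of eigenvalues
  in a window of width $1/L$ for a cube with sides of order $L$.
\item The entropy is Lipschitz continuous in the off-diagonal block with respect to
  the trace norm.
\end{enumerate}

The tools are classical. Localising functions of an operator by means of the wave
equation is the method of Cheeger, Gromov and Taylor \cite{CGT}. It is used in
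\cite{Remling,GPS} to compare spectral data of Schr\"odinger operators that agree on a
large set. The eigenvalue count is Weyl's bracketing argument. For semiclassical
operators with a potential well, Ma and Zheng \cite[Sect.~2]{MZ} also compare two Fermi
projections in Schatten norms with the help of an eigenvalue count in thin windows,
which they combine with iterated commutators. Observation~(3) comes from an
inequality of Mirsky \cite{Mirsky}.

\medskip

Let $d\in\N$, let $V\in L^\infty(\R^d)$ be real-valued and let $H:=-\Delta+V$ in
$L^2(\R^d)$. As in \cite{MS20}, the entanglement entropy of a bounded Borel set
$\Omega\subset\R^d$ is
\begin{equation}
  S_E(H,\Omega):=\tr h\big(1_\Omega 1_{<E}(H)1_\Omega\big),\qquad
  h(\lambda):=-\lambda\log_2\lambda-(1-\lambda)\log_2(1-\lambda),
\end{equation}
where $1_{<E}$ is the indicator function of $]-\infty,E[$ and $h(0):=h(1):=0$.

\begin{ass}\label{ass}
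The Borel set $\Lambda\subset\R^d$ is bounded, and
\begin{enumerate}
\item[(i)] $\Lambda$ is a Lipschitz domain, whose boundary is piecewise $C^1$ in case $d\ge2$;
\item[(ii)] $\Lambda$ contains a ball centred at the origin.
\end{enumerate}
\end{ass}

These are the hypotheses of \cite[Thm.~1.3]{MS20}, whose conclusion is
\eqref{eq:main} in the following

\begin{theorem}\label{thm:main}
Suppose that $\Lambda$ satisfies Assumption~\ref{ass}, that $V\in L^\infty(\R^d)$ is
compactly supported and that $E>0$. Then
\begin{equation}\label{eq:diff}
  S_E(H,\Lambda_L)-S_E(H_0,\Lambda_L)=O\big(L^{d-1}\big)\qquad\text{as } L\to\infty .
\end{equation}
Consequently, there are $\Sigma_l,\Sigma_u\in{}]0,\infty[$, depending only on $\Lambda$
and $E$, with
\begin{equation}\label{eq:main}
  \Sigma_l\le\liminf_{L\to\infty}\frac{S_E(H,\Lambda_L)}{L^{d-1}\ln L}
  \le\limsup_{L\to\infty}\frac{S_E(H,\Lambda_L)}{L^{d-1}\ln L}\le\Sigma_u .
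\end{equation}
In fact, one can take $\Sigma_l=\Sigma_u=\Sigma_0$.
\end{theorem}

\begin{remarks}
(i) The proof of \eqref{eq:diff} uses neither Assumption~\ref{ass}(i) nor \eqref{eq:free}.

(ii) Like \cite{MS20}, we quote \eqref{eq:free} for the free gas. But this deep result is
needed only for the last sentence of the theorem. Lemma~\ref{lem:free} proves two-sided
bounds for the free gas directly, and these suffice for \eqref{eq:main}.

(iii) For $d\ge2$ the value of the limit is due to \cite{MS23}. For $d=1$ it appears to be
new in this generality, and so does \eqref{eq:diff}. It agrees with a calculation of
Ossipov \cite{Ossipov} for symmetric potentials.
\end{remarks}

\section{Proof of Theorem~\ref{thm:main}}

Section~\ref{sec:prelim} introduces the smoothing and estimates its cost.
Section~\ref{sec:bounds} compares the entropies. We write $\|\cdot\|_1$ for the trace
norm, $B_r$ for the open ball of radius $r$ about the origin and
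$\Omega^c:=\R^d\setminus\Omega$. The letters $C,c$ denote positive constants which may
change from line to line. They never depend on $L$ or on the parameter $T$ below.

\subsection{Preliminaries}\label{sec:prelim}

Fix $R>0$ with $\supp V\subset[-R,R]^d$, put $m:=1+\|V\|_\infty$ and define
\[
  K:=(H+m)^{1/2},\qquad K_0:=(H_0+m)^{1/2},\qquad
  \kappa:=(E+m)^{1/2},\qquad p:=1_{]-\kappa,\kappa[}\,.
\]
Then $1_{<E}(H)=p(K)$ and $1_{<E}(H_0)=p(K_0)$. For an open cube $\Gamma$, let $K_\Gamma$
be the square root of $-\Delta+V+m$ in $L^2(\Gamma)\subset L^2(\R^d)$ with Dirichlet
boundary conditions. The only property of $m$ that we use is $V+m\ge1$. So every
statement about $K$ holds for $K_0$ as well.

We say that a function $F$ on $\R$ has \emph{bandwidth} $T>0$ if
$F(k)=\int_{-T}^Tb(t)\cos(tk)\,\dd t$ for some integrable $b$. The first lemma is a
standard form of finite propagation speed, cf.\ \cite{CGT,Remling}.

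\begin{lemma}\label{lem:local}
Let $F$ have bandwidth $T$, let $\Omega\subset\R^d$ be open and put $\Omega^T:=\Omega+B_T$.
Then
\begin{enumerate}
\item[(i)] $F(K)1_\Omega=1_{\Omega^T}F(K)1_\Omega$;
\item[(ii)] $F(K)1_\Omega=F(K_0)1_\Omega$ if $V=0$ on $\Omega^T$;
\item[(iii)] $F(K)1_\Omega=F(K_\Gamma)1_\Omega$ if $\Omega^T\subset\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check the identities for $F(k)=\cos(tk)$, $|t|\le T$, on vectors
$\phi\in C_c^\infty(\Omega)$. The wave $u(t):=\cos(tK)\phi$ belongs to $W^{2,2}(\R^d)$ and
travels with speed at most one, see Lemma~\ref{lem:wave}. Hence its support is a compact
subset of $\Omega^T$ for $|t|\le T$. This is (i). Let $K'=K_0$ in case (ii) and
$K'=K_\Gamma$ in case (iii). By the support property, $u$ also solves $\ddot u=-(K')^2u$ on
$[-T,T]$, with $u(0)=\phi$ and $\dot u(0)=0$. The only solution of this problem is
$\cos(tK')\phi$, as one sees by applying the spectral projections of $K'$ for bounded
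intervals.
\end{proof}

Fix an even Schwartz function $\rho\ge0$ on $\R$ with integral one whose Fourier
transform is supported in $[-1,1]$. For instance, normalise the square of the Fourier
transform of a non-zero, real, even function in $C_c^\infty(]-\frac12,\frac12[)$. For
$T\ge1$ let $\rho_T(k):=T\rho(Tk)$ and
\begin{equation}
  w_T(k):=\big(1+T\big||k|-\kappa\big|\big)^{-d-1},\qquad
  f_T:=p*\rho_T,\qquad g_T:=w_T*\rho_T .
\end{equation}
Since $p$ and $w_T$ are even and integrable, Fourier inversion shows that $f_T$ and $g_T$
have bandwidth $T$.

\begin{lemma}\label{lem:smooth}
With $M:=\int_\R(1+|u|)^{d+1}\rho(u)\,\dd u$ we have
\[
  |p-f_T|\le Mw_T\qquad\text{and}\qquad M^{-1}w_T\le g_T\le Mw_T .
\]
\end{lemma}

\begin{proof}
The quantity $\big||k|-\kappa\big|$ is the distance from $k$ to the jumps of $p$, and it is
$1$-Lipschitz in $k$. Therefore, for all $k,u\in\R$,
\begin{gather*}
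  |p(k)-p(k-u/T)|\le(1+|u|)^{d+1}\,w_T(k),\\
  (1+|u|)^{-d-1}\,w_T(k)\le w_T(k-u/T)\le(1+|u|)^{d+1}\,w_T(k).
\end{gather*}
Integrate against $\rho(u)\,\dd u$, and use Jensen's inequality for the lower bound.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{lem:trace}
For every $a>0$ there is a constant $C$ such that
\[
  \big\|w_T(K)1_{B_{aT}}\big\|_1\le C\,T^{d-1}\qquad\text{for all } T\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\Gamma:={}]-\ell,\ell[^{\,d}$ with $\ell:=(a+1+R)T$. Lemmas~\ref{lem:smooth} and
\ref{lem:local}(iii) give
\begin{equation}\label{eq:tobox}
  \big\|w_T(K)1_{B_{aT}}\big\|_1\le M\big\|g_T(K)1_{B_{aT}}\big\|_1
  =M\big\|g_T(K_\Gamma)1_{B_{aT}}\big\|_1\le M^2\tr w_T(K_\Gamma).
\end{equation}
Let $n(k)$ be the number of eigenvalues of $K_\Gamma$ in $[0,k]$, and put
$\nu(k):=(2\pi)^{-d}\,\big|\{\xi\in\R^d:|\xi|^2+m\le k^2\}\big|$. We claim Weyl's law in
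the form
\begin{equation}\label{eq:weyl}
  \big|n(k)-|\Gamma|\,\nu(k)\big|\le C\,T^{d-1}(1+k)^d\qquad\text{for all } k\ge0 .
\end{equation}

To prove it, cut $\Gamma$ along the hyperplanes $x_i=\pm R$ into $3^d$ boxes $X$. Let
$n_X^D(k)$ and $n_X^N(k)$ count the Dirichlet and the Neumann eigenvalues of $-\Delta+V+m$
on $X$ up to $k^2$. By Dirichlet--Neumann bracketing \cite[Sect.~XIII.15]{RS},
$\sum_Xn_X^D\le n\le\sum_Xn_X^N$. If $X$ is not the central box, then $V=0$ on $X$. If its
sides are $b_1,\dots,b_d\le2\ell$, the eigenvalues are $m+\sum_i(\pi j_i/b_i)^2$, with
integers $j_i\ge1$ in the Dirichlet case and $j_i\ge0$ in the Neumann case. Comparing
lattice points with volume, and counting the points with some $j_i=0$, we get
\[
  n_X^D(k)\le|X|\,\nu(k)\le n_X^N(k)\le n_X^D(k)+d\,(1+\ell k)^{d-1}.
\]
For the central box, $n_X^D(k)$, $n_X^N(k)$ and $|X|\nu(k)$ all lie between $0$ and
$(1+Rk)^d$, because $V+m\ge0$. Summing over $X$ gives \eqref{eq:weyl}.

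Now insert \eqref{eq:weyl} into $\tr w_T(K_\Gamma)=-\int_0^\infty w_T'(k)\,n(k)\,\dd k$.
This yields
\begin{equation}\label{eq:twoint}
  \tr w_T(K_\Gamma)\le\frac{|\Gamma|}{(2\pi)^d}\int_{\R^d}w_T\big(\sqrt{|\xi|^2+m}\,\big)\,\dd\xi
  +C\,T^{d-1}\int_0^\infty\frac{T\,(1+k)^d}{(1+T|k-\kappa|)^{d+2}}\,\dd k .
\end{equation}
The substitution $u=T(k-\kappa)$ shows that the second integral is bounded uniformly in
$T\ge1$. For the first one, note that for $s\ge0$
\[
  \big|\sqrt{s^2+m}-\kappa\big|=\frac{s+\sqrt E}{\sqrt{s^2+m}+\kappa}\,\big|s-\sqrt E\big|
  \ge\frac{\sqrt E}{2\kappa}\,\big|s-\sqrt E\big| .
\]
So it is at most $C\int_0^\infty s^{d-1}\big(1+T|s-\sqrt E|\big)^{-d-1}\dd s\le C/T$. As
$|\Gamma|\le CT^d$, the lemma follows from \eqref{eq:tobox} and \eqref{eq:twoint}.
\end{proof}

\subsection{Proof of the upper and the lower bound}\label{sec:bounds}

The function $h$ is not Lipschitz in $\lambda$, but it is Lipschitz in
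$\sqrt{\lambda(1-\lambda)}$. Up to a factor of two, this is the change of variable by which
the entanglement of two qubits is expressed through their concurrence \cite{Wootters}.
We combine it with Mirsky's inequality for the decreasingly ordered singular values
$a_n(\cdot)$ of trace-class operators,
\begin{equation}\label{eq:mirsky}
  \sum_{n\in\N}|a_n(Q)-a_n(Q_0)|\le\|Q-Q_0\|_1 .
\end{equation}
It is proved for matrices in \cite{Mirsky} and extends by finite-rank approximation.

\begin{lemma}\label{lem:lip}
Let $P$ and $P_0$ be orthogonal projections in $L^2(\R^d)$, and let $\Omega$ be a Borel set
for which $Q:=1_{\Omega^c}P1_\Omega$ and $Q_0:=1_{\Omega^c}P_01_\Omega$ are trace class. Then
\[
  \big|\tr h(1_\Omega P1_\Omega)-\tr h(1_\Omega P_01_\Omega)\big|
  \le\frac{2}{\ln2}\,\|Q-Q_0\|_1 .
\]
\end{lemma}

\begin{proof}
Since $h(\lambda)=h(1-\lambda)$, there is a continuous function $\Phi$ on $[0,\frac12]$ with
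$\Phi(0)=0$ and $h(\lambda)=\Phi\big(\sqrt{\lambda(1-\lambda)}\big)$ for all
$\lambda\in[0,1]$. For $0<\lambda<\frac12$ and $u:=\frac12\ln\frac{1-\lambda}{\lambda}$, the
chain rule gives
\[
  \Phi'\big(\sqrt{\lambda(1-\lambda)}\big)
  =\frac{2\sqrt{\lambda(1-\lambda)}}{1-2\lambda}\,\log_2\frac{1-\lambda}{\lambda}
  =\frac{2}{\ln2}\,\frac{u}{\sinh u}\in\Big[0,\frac2{\ln2}\Big].
\]
The operator $A:=1_\Omega P1_\Omega$ satisfies $A(1-A)=Q^*Q$. Hence
$\tr h(A)=\sum_n\Phi(a_n(Q))<\infty$, and likewise for $P_0$. Now apply \eqref{eq:mirsky}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q:=1_{\Lambda_L^c}\,p(K)1_{\Lambda_L}$ and $Q_0:=1_{\Lambda_L^c}\,p(K_0)1_{\Lambda_L}$.
Both are trace class by Lemma~\ref{lem:trace} with $T=1$, since $p\le Cw_1$.

Choose $r,a>0$ with $B_{4r}\subset\Lambda\subset B_{ar}$ and set $T:=rL$, so that
$B_{4T}\subset\Lambda_L\subset B_{aT}$. Let $L$ be so large that $T\ge1$ and
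$\supp V\subset B_T$. We claim that
\begin{equation}\label{eq:equal}
  1_{\Lambda_L^c}\,f_T(K)=1_{\Lambda_L^c}\,f_T(K_0).
\end{equation}
Indeed, on $L^2(B_{2T})$ both sides vanish by Lemma~\ref{lem:local}(i), and on
$L^2(\{|x|>2T\})$ they agree by Lemma~\ref{lem:local}(ii). It follows that
\[
  Q-Q_0=1_{\Lambda_L^c}\big[(p-f_T)(K)-(p-f_T)(K_0)\big]1_{\Lambda_L}.
\]
By Lemmas~\ref{lem:smooth} and \ref{lem:trace},
\[
  \|Q-Q_0\|_1\le M\big\|w_T(K)1_{B_{aT}}\big\|_1+M\big\|w_T(K_0)1_{B_{aT}}\big\|_1
  \le C\,L^{d-1}.
\]
Lemma~\ref{lem:lip} turns this into \eqref{eq:diff}. Together with \eqref{eq:free}, we
obtain \eqref{eq:main} with $\Sigma_l=\Sigma_u=\Sigma_0$.
\end{proof}

\appendix
\section{Auxiliary results}

We first recall the textbook energy argument for finite propagation speed, to make
clear that it needs no smoothness of $V$.

\begin{lemma}\label{lem:wave}
Let $\phi\in C_c^\infty(\R^d)$ and $t\in\R$. Then $u(t):=\cos(tK)\phi$ lies in
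$W^{2,2}(\R^d)$ and vanishes at almost every $x$ with $\delta(x):=\dist(x,\supp\phi)>|t|$.
\end{lemma}

\begin{proof}
As $V$ is bounded, the domains of $K$ and $K^2$ are $W^{1,2}$ and $W^{2,2}$. By the spectral
theorem, $u\in C(\R;W^{2,2})\cap C^1(\R;W^{1,2})\cap C^2(\R;L^2)$ and
$\ddot u=\Delta u-(V+m)u$. Let $\theta\in C^1(\R)$ be non-decreasing, vanish exactly on
$]-\infty,0]$ and be constant on $[1,\infty[$. Put
\[
  \varepsilon:=|\dot u|^2+|\nabla u|^2+(V+m)|u|^2,\qquad
  e(t):=\int_{\R^d}\theta(\delta-t)\,\varepsilon\,\dd x .
\]
Then $e(0)=0$. An integration by parts and $|\nabla\delta|\le1$ give
\[
  e'(t)=-\int_{\R^d}\theta'(\delta-t)\,
  \Big(\varepsilon+2\operatorname{Re}\big(\,\overline{\dot u}\;\nabla\delta\cdot\nabla u\big)\Big)\,\dd x\le0 .
\]
Thus $e(t)=0$ for $t\ge0$. Since $\varepsilon\ge|u|^2$ and $u$ is even in $t$, the claim
follows.
\end{proof}

The last lemma is not needed if one accepts \eqref{eq:free}. With \eqref{eq:diff}, it gives
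a proof of \eqref{eq:main} that does not depend on \cite{LSS}. Its lower bound follows the
particle-number variance argument of \cite{Wolf,GK,Gioev}. Its upper bound is a dyadic
summation of a familiar kind, see e.g.\ \cite{Sobolev,KL,MZ}.

\begin{lemma}\label{lem:free}
Let $\Lambda$ satisfy Assumption~\ref{ass} and let $E>0$. There are $c,C>0$, depending
only on $\Lambda$ and $E$, such that for all large $L$
\[
  c\,L^{d-1}\ln L\le S_E(H_0,\Lambda_L)\le C\,L^{d-1}\ln L .
\]
\end{lemma}

\begin{proof}
We use the notation of Section~2 with $V=0$.

\emph{Upper bound.} Lemma~\ref{lem:lip} with $P=0$ reduces the task to bounding
$\|Q_0\|_1$. Let $2^N\le L<2^{N+1}$ and write
\[
  p=(p-f_{2^N})+\sum_{j=0}^NF_j,\qquad F_0:=f_1,\qquad F_j:=f_{2^j}-f_{2^{j-1}}\quad(j\ge1).
\]
We show that each of these $N+2$ terms contributes at most $CL^{d-1}$. For the first one
this follows from Lemmas~\ref{lem:smooth} and \ref{lem:trace}. The function $F_j$ has
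bandwidth $T:=2^j\le L$, and $|F_j|\le Cw_T$ by Lemma~\ref{lem:smooth}. By
Lemma~\ref{lem:local}(i),
\[
  1_{\Lambda_L^c}F_j(K_0)1_{\Lambda_L}=1_{\Lambda_L^c}F_j(K_0)1_Y,\qquad
  Y:=\{x\in\Lambda_L:\dist(x,\Lambda_L^c)\le T\}.
\]
The boundary $\partial\Lambda$ is a finite union of bounded Lipschitz graphs, or a finite
set if $d=1$. So $Y$ is covered by at most $C(L/T)^{d-1}$ balls of radius $2T$. By
translation invariance and Lemma~\ref{lem:trace}, each ball contributes at most $CT^{d-1}$
to the trace norm.

\emph{Lower bound.} The projection $p(K_0)$ is the convolution with
$z\mapsto(\sqrt E/(2\pi|z|))^{d/2}J_{d/2}(\sqrt E|z|)$, where $J_{d/2}$ is the Bessel
function. Since $h(\lambda)\ge-\lambda\ln\lambda\ge\lambda(1-\lambda)$, we have
\[
  S_E(H_0,\Lambda_L)\ge\tr Q_0^*Q_0
  =c\int_{\R^d}\frac{J_{d/2}(\sqrt E|z|)^2}{|z|^d}\,v(z)\,\dd z,
\]
where $v(z):=|\{y\in\Lambda_L:y+z\notin\Lambda_L\}|$. The function $v$ is subadditive, and it
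equals $|\Lambda|L^d$ for $|z|>L\diam\Lambda$. Given $0<|z|\le L$, pick $n\in\N$ with
$L\diam\Lambda<n|z|\le L(1+\diam\Lambda)$. Then $v(z)\ge v(nz)/n\ge cL^{d-1}|z|$. Therefore
\[
  S_E(H_0,\Lambda_L)\ge c\,L^{d-1}\int_0^LJ_{d/2}\big(\sqrt E\,s\big)^2\,\dd s
  \ge c\,L^{d-1}\ln L
\]
for large $L$, because
$J_{d/2}(s)^2=\frac{2}{\pi s}\cos^2\big(s-\frac{(d+1)\pi}{4}\big)+O(s^{-2})$ as $s\to\infty$.
\end{proof}

\end{document}
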